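\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\abso}{abs}
\newcommand{\ddeg}{\dist_{\mathrm{deg}}}
\newcommand{\Dist}[1]{\ensuremath{\textup{\textsc{Dist}}_{#1}}}
\newcommand{\NP}{\textsf{\upshape NP}}
\newcommand{\PTIME}{\textsf{\upshape P}}
\newcommand{\TP}{\textsc{Three-Partition}}

\title{A Short Hardness Proof for Tree Similarity\\ Based on Operator Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two graphs can be compared by aligning their vertices so that the
  difference of their adjacency matrices has small $\ell_p$-operator
  norm. Gervens and Grohe proved that the resulting distance is
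  \NP-hard to approximate within some constant factor, even on trees of
  bounded degree.

  We give a short proof of this theorem. It links one collection of
  caterpillars into a tree in two ways that differ by a matching, so
  the only matrices whose norm we have to bound from above have at most
  one nonzero entry per row and column. The proof also lowers the
  degree bound from $8$ to the optimal value $3$ and raises the factor
  from $(3/2)^\alpha-\varepsilon$ to $2^\alpha-\varepsilon$, where
  $\alpha=\max(1/p,1-1/p)$.
\end{abstract}

\section{Introduction}

Graphs that come from data are seldom isomorphic, so it is often more
useful to ask how far they are from being isomorphic. One answer is to
place the two graphs on a common vertex set and look at the
\emph{mismatched} edges, those present in one graph only. Minimizing
their total number gives the edit distance. Minimizing the largest
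number at a single vertex gives a local counterpart. Gervens and
Grohe~\cite{GG22} studied this local distance as the case
$p\in\{1,\infty\}$ of a family of distances $\dist_p$, which measure
the difference of the adjacency matrices in the $\ell_p$-operator
norm. A variant $\dist_{|p|}$ disregards the signs in this
difference. We write \Dist{p} and \Dist{|p|} for the problems of
computing these distances.

The main theorem of Gervens and Grohe \cite[Theorem~1]{GG22} says that
approximating \Dist{p} within some factor $c>1$ is \NP-hard on trees of
bounded degree. Throughout the paper, let
\[
  \alpha\coloneqq\max(1/p,\,1-1/p)\in[1/2,1].
\]
In its detailed form \cite[Theorem~19]{GG22}, their result covers every
$c<(3/2)^\alpha$ and also applies to \Dist{|p|}. We give a simpler
proof, which yields a stronger statement. Recall that a
\emph{caterpillar} is a tree that consists of a path and leaves
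attached to it.

\begin{theorem}\label{thm:main}
  Let $1\le p\le\infty$ and $1\le c<2^\alpha$. Unless $\PTIME=\NP$,
  neither \Dist{p} nor \Dist{|p|} can be approximated within the factor
  $c$ in polynomial time, even on caterpillars of the same order and of
  maximum degree $3$.
\end{theorem}

Like Gervens and Grohe, we reduce from \TP. Their trees have five kinds
of vertices, arranged so that the degrees force two mismatches at
certain vertices, and the absence of a partition forces a third. To
turn ``two versus three'' into a gap for every $p$, they construct an
alignment kind by kind, verify that its mismatched edges form disjoint
stars, show that the norm is the maximum over the components, and
determine the $\ell_p$-operator norm of a signed star.

Our reduction separates one mismatch from two and needs none of these
steps. We take a collection of caterpillars and link them into a tree
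either through their leaves or through the ends of their paths. The two
kinds of links use different vertices, so the two trees differ by a
matching, even if the caterpillars are linked in different orders. This
freedom to reorder is what encodes the partition. For the converse, we
use that a vertex with at most one mismatch cannot both lose and gain a
neighbor.

Theorem~\ref{thm:main} follows from the norm estimate in
Section~\ref{sec:norms} and the reduction in Section~\ref{sec:trees};
the only outside ingredient is the hardness of \TP. We put the two
together in Section~\ref{sec:approx}. For completeness, we also prove
there the two parts of \cite[Theorem~19]{GG22} that do not concern
pairs of trees.

\subsection{Related Work}

Encoding \TP\ as the task of packing short paths into long ones is a
classical idea, used by Garey and Johnson
\cite[Section~4.2]{GJ79} for subforest isomorphism. Grohe, Rattan, and
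Woeginger~\cite{GRW18} reduced \TP\ to the edit distance of trees. The
work closest to ours is of course \cite{GG22}. From it we take the
ideas of controlling an alignment by attaching leaves to the paths and
of connecting the paths through such leaves. The lower bound in
Lemma~\ref{lem:norm} and, up to a small change, the two Hamiltonicity
reductions in Section~\ref{sec:approx} are also from \cite{GG22}. Our
contribution is the construction in Section~\ref{sec:trees} and its
analysis.

Two recent papers prove similar bounds for other distances, again
starting from \TP. Breitung, Gervens, and Grohe~\cite{BGG26} obtain the
factor $2^\alpha-\varepsilon$ for an optimal transport relaxation of
$\dist_p$. For $p=1$ their result holds on graphs of maximum degree
two, but it is not stated for trees. Breitung, Gervens, and
P\"orzgen~\cite{BGP26} obtain the factor $2-\varepsilon$ on trees of
maximum degree three for the maximum additive distortion, which
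compares distance matrices instead of adjacency matrices.

\section{Preliminaries}

All graphs are finite, simple, and undirected. We write $N_G(v)$ for
the set of neighbors of $v$ in $G$ and $A_G$ for the adjacency matrix
of $G$. For $1\le p\le\infty$, the \emph{$\ell_p$-operator norm} of a
real matrix $M$ is $\|M\|_p\coloneqq\max_{x\ne0}\|Mx\|_p/\|x\|_p$. We
let $1/\infty\coloneqq0$ and write $\abso(M)$ for the entrywise
absolute value of $M$.

An \emph{alignment} of two graphs $G,H$ of the same order is a
bijection between their vertex sets. Once an alignment is fixed, we
identify each vertex with its image, so that $G$ and $H$ have the same
vertices. The \emph{mismatch count} of a vertex $v$ is then
$\MC(v)\coloneqq|N_G(v)\mathbin{\triangle}N_H(v)|$. Taking minima over
all alignments, we define
\begin{align*}
  \dist_p(G,H)&\coloneqq\min\|A_G-A_H\|_p,\\
  \dist_{|p|}(G,H)&\coloneqq\min\|\abso(A_G-A_H)\|_p,\\
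  \ddeg(G,H)&\coloneqq\min\max\nolimits_v\MC(v).
\end{align*}
An algorithm \emph{approximates} a distance $\delta$ \emph{within the
factor $c$} if on input $G,H$ it returns a number between $\delta(G,H)$
and $c\cdot\delta(G,H)$.

The following problem is \NP-complete \cite[Problem~SP15]{GJ79}.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\TP
\begin{description}
\item[Instance:] Positive integers $A,a_1,\dots,a_{3m}$, written in
  unary, with $A/4<a_i<A/2$ for all $i$ and $\sum_i a_i=mA$.
\item[Problem:] Can $a_1,\dots,a_{3m}$ be split into $m$ groups, each
  of sum $A$?
\end{description}
\end{minipage}}
\end{center}
By the bounds on the $a_i$, every group of sum $A$ is a triple.

\section{From Mismatches to Operator Norms}\label{sec:norms}

The following lemma is all we need to know about the norms.

\begin{lemma}\label{lem:norm}
  Let $1\le p\le\infty$ and $\delta\in\{\dist_p,\dist_{|p|}\}$.
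  \begin{enumerate}
  \item If $\ddeg(G,H)\le1$, then $\delta(G,H)\le1$.
  \item If $\ddeg(G,H)\ge k\ge1$, then $\delta(G,H)\ge k^\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix an alignment, and let $M$ be $A_G-A_H$ or $\abso(A_G-A_H)$. This
  is a symmetric matrix with entries in $\{0,1,-1\}$, and its column
  $v$ has $\MC(v)$ nonzero entries.

  If all mismatch counts are at most $1$, then multiplication by $M$
  only permutes coordinates, changes signs, and sets coordinates to
  zero. Hence $\|M\|_p\le1$.

  If $\MC(v)=d\ge k$, let $e_v$ be the standard unit vector at $v$ and
  let $x\coloneqq Me_v$. Then $\|x\|_p=d^{1/p}$ and $(Mx)_v=d$. The
  test vectors $e_v$ and $x$ give
  $\|M\|_p\ge\max(d^{1/p},d^{1-1/p})\ge k^\alpha$.
\end{proof}

\section{Complexity for Trees}\label{sec:trees}

For a binary word $w$, let $T(w)$ be the following caterpillar. Take a
path, the \emph{spine}, whose vertices correspond from left to right to
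the letters of $w$. Attach a new leaf, a \emph{tooth}, to each spine
vertex with letter $1$.

A sequence of disjoint caterpillars, each with at least one tooth, can
be joined into a tree in two ways (see Figure~\ref{fig:links}). The
\emph{tooth links} are edges from the last tooth of each caterpillar to
the first tooth of the next. The \emph{spine links} are edges from the
last spine vertex of each caterpillar to the first spine vertex of the
next. Adding the spine links amounts to concatenating the words.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.85]
    \foreach \a/\b in {0/1,2/5,6/8,9/11,12/13}
      {\draw[thick] (\a,0)--(\b,0);}
    \foreach \x in {1,2,3,4,5,6,7,8,9,11,12}
      {\draw[thick] (\x,0)--(\x,1); \fill (\x,1) circle (2.5pt);}
    \foreach \x in {1,5,8,11}
      {\draw[thick,dashed] (\x,1)--++(1,0);
       \draw[thick,dotted] (\x,0)--++(1,0);}
    \foreach \x in {0,...,13} {\fill (\x,0) circle (2.5pt);}
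    \foreach \x/\w in {0.5/01,3.5/1111,7/111,10/101,12.5/10}
      {\node at (\x,-0.6) {$T(\w)$};}
  \end{tikzpicture}
  \caption{Five caterpillars with their tooth links (dashed) and spine
    links (dotted). The links form a matching. This stays true if the
    three middle caterpillars are reordered for one kind of link.}
  \label{fig:links}
\end{figure}

\begin{theorem}\label{thm:trees}
  Deciding whether $\ddeg(G,H)\le1$ is \NP-hard for caterpillars $G,H$
  of the same order and of maximum degree $3$.
\end{theorem}

\begin{proof}
  Take an instance of \TP. After multiplying all numbers by $9$, we may
  assume that $A$ and the $a_i$ are multiples of $9$. Let
  \[
    H\coloneqq T\big(0\,1^{A+8}\,0\,1^{A+8}\,0\cdots0\,1^{A+8}\,0\big),
  \]
  with $m$ blocks of $A+8$ ones. The vertices of degree $3$ in $H$
  induce $m$ disjoint paths of $A+8$ vertices each, which we call
  \emph{bins}. Every edge of $H$ has an endpoint of degree $3$.

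  Let $G$ be obtained by adding the tooth links to the sequence of
  \emph{pieces}
  \[
    T(01),\quad T(1^{a_1+2}),\ \dots,\ T(1^{a_{3m}+2}),\quad
    \underbrace{T(101),\ \dots,\ T(101)}_{m-1\text{ copies}},\quad T(10).
  \]
  Following the path through all links and all spines, we see that
  \[
    G\cong T\big(0^5\,1^{a_1}\,0^4\,1^{a_2}\,0^4\cdots
    0^4\,1^{a_{3m}}\,0^{5m}\big).
  \]
  The words of the pieces together have $m+1$ zeros and $m(A+8)$ ones,
  as does the word of $H$. So $G$ and $H$ are caterpillars of the same
  order and of maximum degree $3$, and they can be built in polynomial
  time. We show that a partition exists if and only if
  $\ddeg(G,H)\le1$.

  \medskip
  Suppose that a partition exists. Reorder the pieces so that $T(01)$
  comes first, $T(10)$ comes last, the three pieces of each group are
  consecutive, and a copy of $T(101)$ separates each group from the
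  next. Each group has $A+6$ ones and receives one more from either
  side, so the words concatenate to the word of $H$. Thus the pieces,
  with the spine links for the new order, form a copy of $H$ on the
  vertex set of $G$. Under this alignment, the mismatched edges are the
  tooth links of $G$ and the spine links of $H$. No vertex lies on two
  of these links, because every piece other than the first and the last
  has at least two teeth and at least two spine vertices. Hence
  $\ddeg(G,H)\le1$.

  \medskip
  Conversely, fix an alignment with all mismatch counts at most $1$.
  Let $v$ be one of the $a_i$ inner spine vertices of the piece
  $T(1^{a_i+2})$, and let $t$ be its tooth. Then $|N_G(v)|=3$ and
  $N_G(t)=\{v\}$. The set $N_H(t)$ is nonempty and differs from $\{v\}$
  in at most one element, so it contains $v$ and has size at most $2$.
  As the edge $vt$ of $H$ has an endpoint of degree $3$, we get
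  $|N_H(v)|=3$. Distinct sets of equal size differ in at least two
  elements, and therefore $N_H(v)=N_G(v)$.

  It follows that the $a_i$ inner spine vertices of this piece form a
  path of vertices of degree $3$ in $H$, so they all lie in one
  bin. Assign $a_i$ to that bin. The numbers assigned to any one bin
  sum to at most $A+8$, and hence to at most $A$, because they and $A$
  are multiples of $9$. Since the total over the $m$ bins is $mA$, each
  of these sums equals $A$.
\end{proof}

\section{Approximability}\label{sec:approx}

We now prove Theorem~\ref{thm:main}, which is the first part of the
next theorem. The three parts together imply all of
\cite[Theorem~19]{GG22}.

\begin{theorem}\label{thm:approx}
  Let $1\le p\le\infty$. Unless $\PTIME=\NP$, neither \Dist{p} nor
  \Dist{|p|} can be approximated in polynomial time, on graphs of the
  same order, within a constant factor
  \begin{enumerate}
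  \item $c<2^\alpha$, even for two caterpillars of maximum degree $3$;
  \item $c<3^\alpha$, even for a cycle and a $3$-regular graph;
  \item $c<2^\alpha$, even for a path and a graph of maximum degree $3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $k\in\{2,3\}$ and $c<k^\alpha$. By Lemma~\ref{lem:norm}, an
  approximation within the factor $c$ is at most $c$ if $\ddeg\le1$,
  and at least $k^\alpha$ if $\ddeg\ge k$. Comparing it with a fixed
  rational number strictly between $c$ and $k^\alpha$ tells these cases
  apart. As $\ddeg$ is an integer, part~1 follows from
  Theorem~\ref{thm:trees} with $k=2$.

  For the other two parts we follow \cite[Theorems~16 and~17]{GG22} and
  use that deciding whether a $3$-regular graph has a Hamiltonian cycle
  is \NP-complete~\cite{GJT76}. Let $H$ be a $3$-regular graph of order
  $n$.

  Under any alignment of the cycle $C_n$ with $H$, we have
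  $\MC(v)=5-2\,|N_{C_n}(v)\cap N_H(v)|$. This is $1$ if both cycle
  edges at $v$ belong to $H$, and at least $3$ otherwise. So
  $\ddeg(C_n,H)=1$ if $H$ is Hamiltonian, and $\ddeg(C_n,H)\ge3$ if it
  is not. Part~2 follows with $k=3$.

  For part~3, let $P_n$ be the path of order $n$, and let $H_e$ be $H$
  without the edge $e$. If $e$ lies on a Hamiltonian cycle of $H$, then
  aligning $P_n$ with the rest of this cycle shows that
  $\ddeg(P_n,H_e)\le1$. Conversely, under an alignment with all
  mismatch counts at most $1$, one of the two neighborhoods of each
  vertex contains the other. Degrees are at most $2$ in $P_n$ and at
  least $2$ in $H_e$, so $P_n$ is a subgraph of $H_e$. Its two ends
  have degree at most $2$ in $H_e$ and are therefore the endpoints of
  $e$, which closes a Hamiltonian cycle. Thus $H$ is Hamiltonian if and
  only if $\ddeg(P_n,H_e)\le1$ for some edge $e$. Trying all edges, we
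  obtain part~3 with $k=2$.
\end{proof}

\section{Concluding Remarks}

The hardness of all the distances $\dist_p$ and $\dist_{|p|}$ on trees
comes down to one combinatorial question: can two caterpillars be
aligned so that they differ by a matching? The degree bound in
Theorem~\ref{thm:main} cannot be lowered, because two trees of the same
order and of maximum degree at most $2$ are isomorphic paths. We do not
claim that the factor $2^\alpha$ is optimal, and it would be
interesting to determine the best factor achievable on trees as a
function of the degree bound.

\end{document}
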